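\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,body={6in,9in}]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator\Ad{Ad}
\def\ubdim{\overline{\dim}_B}
\def\lbdim{\underline{\dim}_B}
\def\hdim{\dim_H}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\h{\mathfrak h}
\newcommand\cU{\mathcal U}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Dimension of $\alpha\beta$-sets in compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a finite subset of a compact Lie group, and consider sequences with $x_{n+1}\in x_nS$ that take infinitely many values. Feng and Xiong proved that on the circle their box-counting dimension is bounded away from zero, and asked whether this extends to general compact Lie groups. We answer the question for every $S$. Such a bound holds unless the semigroup generated by $S$ contains a dense subset of a non-trivial closed connected semisimple subgroup. When it does, as for any two rotations generating a dense subgroup of $\mathrm{SO}(3)$, we construct such a sequence with polylogarithmic covering numbers, and another with Assouad dimension zero.
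\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a compact Lie group and $S\subset G$ a non-empty finite set. A sequence $(x_n)_{n\ge0}$ in $G$ is an {\it $S$-orbit} if $x_{n+1}\in x_nS$ for all $n$. We call it {\it infinite} if it takes infinitely many values, and {\it injective} if its terms are distinct. The closure $K$ of an $S$-orbit satisfies $K\subset KS^{-1}$. For two rotations $\alpha,\beta$ of the circle $\T=\R/\Z$, closed sets with this property are known as {\it $\alpha\beta$-sets}. This paper determines when an infinite $S$-orbit can have dimension zero.

We begin with some notation. We regard $G$ as a closed subgroup of a unitary group $\mathrm U(m)$, with the bi-invariant metric $d(g,h)=\|g-h\|$ given by the Hilbert--Schmidt norm. A different embedding gives a bi-Lipschitz equivalent metric. The identity component of $G$ is denoted by $G^0$. Let $N_r(K)$ be the least number of closed balls of radius $r$ that cover $K$. The lower and upper limits of $\log N_r(K)/\log(1/r)$ as $r\to0$ are the box-counting dimensions $\lbdim K$ and $\ubdim K$. The {\it Assouad dimension} of $K$ is the infimum of those $s$ for which $N_r(K\cap B(x,R))=O((R/r)^s)$, uniformly in $x$ and $0<r<R$. It is at least $\ubdim K$.

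Answering a question of Engelking \cite{Eng61}, Katznelson \cite{Kat79} constructed nowhere dense $\alpha\beta$-sets whenever $1,\alpha,\beta$ are rationally independent, and examples of Hausdorff dimension zero for special pairs. Feng and Xiong showed that the box-counting dimension cannot vanish. We shall use the following form of their theorem.

\begin{thm}[\cite{FX18}]\label{thm:FX}
If $S\subset\T$ has at most $\ell$ elements, then the closure $K$ of every infinite $S$-orbit satisfies $\lbdim K\ge1/(\ell+1)$.
\end{thm}

For $\ell=2$ they obtained the bound $1/2$, which Hochman \cite{Hoc24} proved to be sharp. Yu \cite{Yu19} and Baker \cite{Bak21} found stronger bounds under Diophantine hypotheses. Hochman also showed that, when $1,\alpha,\beta$ are rationally independent, every subsequence of positive upper density of an orbit has Assouad dimension at least $1/4$.

Such bounds are of interest because the linear parts met on zooming into a self-similar set form an orbit of this kind. Feng and Xiong used them to prove the affine embedding conjecture of Feng, Huang and Rao \cite{FHR14} for strongly separated targets of small dimension. Lower bounds for the size of orbits on the circle also underlie the embedding results of Algom, Hochman and Wu \cite{AHW24}, whose Diophantine condition reappears in the slicing theorems of Shmerkin and Usuki \cite{SU26} on the line and in the plane. From dimension three on, rotations do not commute. Feng and Xiong \cite[Section 4, (Q2)]{FX18} asked whether Theorem~\ref{thm:FX} extends to general compact Lie groups.

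The answer depends on one algebraic condition. Write $S^+$ for the semigroup generated by $S$.

\begin{defn}\label{def:ss}
We say that $S$ {\it has a semisimple part} if there is a closed connected semisimple subgroup $H\ne\{I\}$ of $G$ such that $S^+\cap H$ is dense in $H$.
\end{defn}

A non-empty closed subsemigroup of a compact group is a subgroup. Hence the condition holds whenever $S$ generates a dense subgroup of a non-trivial compact connected semisimple group. Our main result says that in this case there are extremely small orbits, whatever the arithmetic of $S$.

\begin{thm}\label{thm:small}
Suppose that $S$ has a semisimple part. Then there is $C>0$ for which the following hold.
\begin{itemize}
\item[(i)] There is an injective $S$-orbit whose closure $K$ satisfies
\[
N_r(K)\le\bigl(\log(1/r)\bigr)^C\quad\text{for all small }r>0.
\]
\item[(ii)] There is an injective $S$-orbit whose closure $K$ satisfies
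\[
N_r\bigl(K\cap B(x,R)\bigr)\le\exp\bigl(C(\log\log(R/r))^2\bigr)
\]
for all $x\in G$ and $R\ge10r>0$. In particular, $K$ has Assouad dimension zero.
\end{itemize}
\end{thm}

In every other case Theorem~\ref{thm:FX} does extend. Moreover, for algebraic generators the bound in Theorem~\ref{thm:small}(i) is optimal apart from the value of $C$.

\begin{thm}\label{thm:large}
Let $K$ be the closure of an infinite $S$-orbit in $G$.
\begin{itemize}
\item[(i)] If $S$ has no semisimple part, then $\lbdim K\ge c$, where $c>0$ depends only on $S$.
\item[(ii)] If $G^0$ is abelian, then $\lbdim K\ge1/(1+\#S\cdot[G:G^0])$.
\item[(iii)] If the matrices in $S$ have algebraic entries, then $N_r(K)\ge c\log(1/r)$ for some $c>0$ and all small $r$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:answer}
All infinite orbits of all finite subsets of $G$ have positive lower box-counting dimension if and only if $G^0$ is abelian. A finite set $S\subset\mathrm{SO}(3)$ has an infinite orbit of box-counting dimension zero if and only if it generates a dense subgroup.
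\end{cor}

We also record a consequence for self-similar sets.

\begin{cor}\label{cor:directions}
Let $E\subset\R^d$, $d\ge3$, be generated by at least two contracting similitudes satisfying the strong separation condition. Suppose that their orthogonal parts generate a dense subgroup of $\mathrm{SO}(d)$. Then there is $x\in E$ such that
\[
\ubdim\Bigl\{\frac{y-x}{|y-x|}:\ y\in E\setminus\{x\}\Bigr\}\le2\hdim E .
\]
\end{cor}

These results do not settle the embedding conjecture, or the slicing problem without Diophantine conditions raised in \cite{SU26}. They show that the lower bounds for orbits used on the circle have no counterpart for any dense set of generators of $\mathrm{SO}(d)$, $d\ge3$, not even for algebraic ones.

As in Katznelson's work, our orbits come from a hierarchy of words, each level being written in the words of the preceding one. Precision is gained from commutators, as in the Solovay--Kitaev theorem (see \cite{DN06}, and \cite{Kup23} for corrections of geometrically decreasing size). Lemma~\ref{lem:SK} adapts the argument by which Bouland and Giurgica-Tiron \cite{BG21} removed inverses from that theorem in $\mathrm{SU}(d)$, using the Eulerian circuits of Viola and Knill \cite{VK03}. Those results concern the value of a single word. Our task is to confine all prefixes of an infinite word to one small set.

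Section~\ref{sec:words} contains three lemmas. The two parts of Theorem~\ref{thm:small} are proved in Sections~\ref{sec:polylog} and~\ref{sec:assouad}. Theorem~\ref{thm:large} and the corollaries are proved in Section~\ref{sec:large}, and Section~\ref{sec:questions} lists some questions.

\section{Words in compact semisimple groups}\label{sec:words}

In Sections~\ref{sec:words}--\ref{sec:assouad}, $H$ is a subgroup as in Definition~\ref{def:ss} and $\h$ is its Lie algebra. Implied constants depend only on $H$ and on choices made once and for all. Put $|g|=\|g-I\|$. Then $|gh|\le|g|+|h|$ and $|g^{-1}|=|hgh^{-1}|=|g|$.

For $X\in\h$ we have $|e^X|\le\|X\|$ and $e^X=I+X+O(\|X\|^2)$. Conversely, projecting $h-I$ orthogonally to $\h$, we can write each $h\in H$ as
\begin{equation}\label{eq:tangent}
h=I+Z+O(|h|^2),\qquad Z\in\h,\quad\|Z\|\le|h|.
\end{equation}
The identity $aba^{-1}b^{-1}-I=[a-I,b-I]a^{-1}b^{-1}$, where $[A,B]=AB-BA$, gives
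\begin{equation}\label{eq:comm}
aba^{-1}b^{-1}=I+[a-I,b-I]+O\bigl(|a||b|(|a|+|b|)\bigr).
\end{equation}

\begin{lem}\label{lem:bracket}
Every $Z\in\h$ equals $[X,Y]$ for some $X,Y\in\h$ with $\|X\|=1$ and $\|Y\|=O(\|Z\|)$.
\end{lem}

\begin{proof}
This is known, and we recall the argument. Fix a maximal abelian subalgebra $\mathfrak t\subset\h$ and a regular unit vector $X_0\in\mathfrak t$. By Kostant's convexity theorem \cite{Kos73}, the orthogonal projection of $\Ad(H)Z$ to $\mathfrak t$ is the convex hull of an orbit of the Weyl group. The barycentre of that orbit is $0$, because $\h$ is semisimple. So a conjugate of $Z$ lies in the orthogonal complement of $\mathfrak t$ in $\h$, on which $\operatorname{ad}X_0$ is invertible. Solve the equation there and conjugate back.
\end{proof}

Fix a finite $1/8$-dense subset $V$ of the closed unit ball of $\h$. A family $(u_v)_{v\in V}$ in $H$ is a {\it $k$-net} if
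\[
\|u_v-I-2^{-k}v\|\le2^{-k}/8\quad\text{for all }v\in V.
\]

\begin{lem}\label{lem:steer}
Let $k$ be large and let $(u_v)$ be a $k$-net. If $p,q,g\in H$ and $d(pq,g)\le2^{-k}$, then $d(pu_vq,g)\le2^{-k-1}$ for some $v\in V$.
\end{lem}

\begin{proof}
Apply \eqref{eq:tangent} to $h=p^{-1}gq^{-1}$, and choose $v$ within $1/8$ of $2^kZ$. Then $d(pu_vq,g)=d(u_v,h)\le2^{-k}/4+O(4^{-k})$.
\end{proof}

A {\it word} over a set $A\subset G$ is a finite sequence of elements of $A$, and its {\it value} is their product. No inverses are allowed. The prefixes of a word include the empty word, whose value is $I$, and the word itself.

\begin{lem}\label{lem:tower}
Let $A_0,A_1,\ldots$ and $Q_1,Q_2,\ldots$ be finite subsets of $G$, with $A_0\subset S^+$ and $I\in Q_i$. Suppose that
\begin{itemize}
\item[(a)] for $i\ge1$, each $a\in A_i$ is the value of a word over $A_{i-1}$ whose prefixes have values in $Q_i\cup aQ_i$;
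\item[(b)] the set $\bigcup_{i\ge0}(A_i\cap Q_{i+1})$ is infinite.
\end{itemize}
Put $\Omega=\bigcup_{i\ge1}Q_iQ_{i-1}\cdots Q_1$. Then there is a finite set $P\subset G$ such that $\Omega P$ contains an injective $S$-orbit.
\end{lem}

\begin{proof}
Represent each element of $A_0$ by a word over $S$, and let $P$ consist of the values of the prefixes of these words. Consider the directed graph on $G$ with edges $x\to xs$, $s\in S$. We claim that each $a\in A_i$ can be reached from $I$ by a path inside $\{I,a\}Q_i\cdots Q_1P$.

This is clear for $i=0$. For $i\ge1$, let $b_1\cdots b_L$ be the word in (a), and put $p_t=b_1\cdots b_t$. By induction and left translation, there is a path from $p_{t-1}$ to $p_t$ inside $\{p_{t-1},p_t\}Q_{i-1}\cdots Q_1P$. Since every $p_t$ lies in $\{I,a\}Q_i$, the claim follows.

By (b), infinitely many vertices can be reached from $I$ within $\Omega P$. Out-degrees are finite, so K\"onig's lemma gives an infinite path in $\Omega P$ without repeated vertices.
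\end{proof}

\section{The proof of Theorem~\ref{thm:small}(i)}\label{sec:polylog}

We first choose a finite subgroup $F\subset H$ such that
\begin{equation}\label{eq:average}
\sum_{g\in F}gZg^{-1}=0\quad\text{for all }Z\in\h.
\end{equation}
The normalizer of a maximal torus $T\subset H$ has a finite subgroup that maps onto the Weyl group \cite{Tit66}. Let $F$ be its product with $\{t\in T:t^p=I\}$, where $p$ is so large that no root is trivial on the latter group. A vector fixed by $F$ then lies in the Lie algebra of $T$ and is fixed by the Weyl group, so it is zero. This proves \eqref{eq:average}.

Let $\cU_\delta=\{h\in H:d(h,F)\le\delta\}$, and note that $\cU_\delta\,\cU_{\delta'}\subset\cU_{\delta+\delta'}$. Say that $A\subset H$ has property $\mathcal P(\delta,\eps,L)$ if every element of $\cU_\delta$ is within $\eps$ of the value of a word over $A$ of length at most $L$.

\begin{lem}\label{lem:SK}
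There are constants $\eps_0,M>0$ such that, if $\eps\le\eps_0$ and $\eps^{1/3}\le\delta$, then $\mathcal P(\delta,\eps,L)$ implies $\mathcal P(\delta,\eps^{4/3},ML)$.
\end{lem}

\begin{proof}
Call an element {\it short} if it is the value of a word over $A$ of length at most $L$. We first show that for each short $a$ with $|a|\le\delta$, there is a word of length $O(L)$ whose value $a^*$ satisfies
\begin{equation}\label{eq:inverse}
d(a^*,a^{-1})=O(\eps^2).
\end{equation}
Choose a short $\bar a$ within $\eps$ of $a^{-1}$ and put $\widehat I=a\bar a$. For $f\in F\setminus\{I\}$ choose a short $\widehat f$ within $\eps$ of $f$. By \eqref{eq:tangent}, for every $f\in F$,
\[
\widehat f=\bigl(I+Z_f+O(\eps^2)\bigr)f,\qquad Z_f\in\h,\quad\|Z_f\|\le\eps.
\]
Consider the directed graph on $F$ with an edge $g\to gf$, labelled $f$, for each $(g,f)\in F^2$. It has an Eulerian circuit beginning with the loop at $I$. Let $f_1=I,f_2,\ldots,f_N$ be the labels along the circuit, and put $g_t=f_1\cdots f_t$. Then $g_N=I$, and $(g_{t-1},f_t)$ runs through $F^2$ exactly once. By \eqref{eq:average},
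\[
\widehat f_1\cdots\widehat f_N
=\prod_{t=1}^N\bigl(I+g_{t-1}Z_{f_t}g_{t-1}^{-1}+O(\eps^2)\bigr)=I+O(\eps^2).
\]
The word on the left begins with the word for $a$. Its remaining part gives \eqref{eq:inverse}.

Now let $g\in\cU_\delta$, and choose a short $g_*$ within $\eps$ of $g$. By \eqref{eq:tangent} and Lemma~\ref{lem:bracket}, after rescaling,
\[
gg_*^{-1}=I+[X,Y]+O(\eps^2),\qquad\|X\|,\|Y\|=O(\eps^{1/2}).
\]
If $\eps_0$ is small, there are short $a,b$ within $\eps$ of $e^X,e^Y$, and $|a|,|b|\le\delta$. We have $a-I=X+O(\eps)$ and $b-I=Y+O(\eps)$. By \eqref{eq:comm} and \eqref{eq:inverse}, the element $aba^*b^*g_*$ is within $O(\eps^{3/2})$ of $g$. It is the value of a word of length $O(L)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}(i)]
For a large integer $n$, put
\[
T_n=F\cup\{\exp(2^{-k}v):\ n\le k<4n,\ v\in V\}\subset\cU_{2^{-n}}.
\]
In this proof, an {\it $n$-alphabet} is a set obtained by choosing an element of $H$ within $2^{-5n}$ of each element of $T_n$. It has $O(n)$ elements, lies in $\cU_{2^{1-n}}$, and contains a $k$-net for each $n\le k<4n$.

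Let $A$ be an $n$-alphabet. Every element of $\cU_{2^{-n-1}}$ is within $2^{-n}$ of a letter of $A$. Applying Lemma~\ref{lem:steer} for $k=n,\ldots,4n-1$, we see that $A$ has property $\mathcal P(2^{-n-1},2^{-4n},3n+1)$. After $O(\log n)$ applications of Lemma~\ref{lem:SK}, we find that it has property
\[
\mathcal P\bigl(2^{-n-1},\,2^{-5n^2},\,n^{C_1}\bigr)
\]
for a constant $C_1$. Hence there is an $n^2$-alphabet consisting of values of words over $A$ of length at most $n^{C_1}$.

Take $n_0$ large and put $n_{i+1}=n_i^2$. By density, there is an $n_0$-alphabet $A_0\subset S^+\cap H$. Construct $n_i$-alphabets $A_i$ successively as above. Let $Q_{i+1}$ be the union of $A_i$ and the set of values of all prefixes of the words defining $A_{i+1}$. Then
\[
\#Q_{i+1}\le n_i^{C_2},\qquad Q_{i+1}\subset\cU_{\delta_i},\quad\text{where }\delta_i=n_i^{C_1}2^{1-n_i}.
\]
Each $A_i$ contains an element $a$ with $|a|$ comparable to $2^{-n_i}$. So Lemma~\ref{lem:tower} applies and gives an injective orbit in $\Omega P$. Let $K$ be its closure.

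As $n_0$ is large, $\sum_{j\ge i}\delta_j\le r_i:=2^{-n_i/2}$. Thus $\Omega\subset\cU_{r_i}Q_i\cdots Q_1$, and
\[
N_{r_i}(K)\le\#F\cdot\#P\cdot\prod_{j<i}n_j^{C_2}\le\#F\cdot\#P\cdot n_i^{C_2}.
\]
Given a small $r$, take the least $i$ with $r_i\le r$. Then $n_i=n_{i-1}^2\le(2\log_2(1/r))^2$, which proves the required bound.
\end{proof}

\section{The proof of Theorem~\ref{thm:small}(ii)}\label{sec:assouad}

In the preceding construction the sets $Q_i$ are small, but their points may crowd together within a few scales. To prevent this, we now make the words follow prescribed paths through a very thin subset of $\h$. The value of each word is then adjusted, first by changing letters slightly and then by exchanging adjacent ones. Throughout, $n$ is a sufficiently large integer.

\subsection*{Step 1: paths in the Lie algebra}
For $v\in V$, use Lemma~\ref{lem:bracket} to write $v=[X_v,Y_v]$ with $\|X_v\|=1$. Fix a unit vector $U\in\h$, and call the elements of the finite set
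\[
\mathcal Z=\{0,-5U\}\cup\bigl\{5U+jX:\ j\in\{0,1,2\},\ X\in\{U\}\cup\{X_v:v\in V\}\bigr\}
\]
{\it stations}. This set does not depend on $n$.

Put $D=\lceil4\log_2n\rceil$ and $b=2^{\lfloor\sqrt n\rfloor}$, so that $b^D\le2^{n/2}$. For an integer $N=\sum_{j=1}^D\epsilon_j2^{j-1}$ with digits $\epsilon_j\in\{0,1\}$, define
\[
c(N)=\sum_{j=1}^D\epsilon_jb^{-j}.
\]
Let $\Pi_n=\{z+c(N)U:z\in\mathcal Z,\ 0\le N<2^D\}$. A point of $\Pi_n$ determines its station and its digits. More precisely, for distinct $p,p'\in\Pi_n$,
\begin{equation}\label{eq:ideal}
\|p-p'\|\asymp
\begin{cases}
1,&\text{if their stations differ},\\
b^{-j},&\text{if not, and their digits first differ at }j.
\end{cases}
\end{equation}
Let $\Sigma_n$ be the set of vectors $z-z'+tU$, where $z,z'\in\mathcal Z$ and $t$ is $0$, or $\pm b^{-j}$ with $1\le j\le D$, or of the form $c(N+1)-c(N)$. The last difference depends only on the position of the first zero digit of $N$. Hence $\Sigma_n$ consists of $O(\log n)$ vectors of bounded norm.

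We shall have to make the following list of {\it corrections}:
\begin{itemize}
\item a coarse correction $k$, with direction $U$, for each $12n\le k<25n$;
\item a fine correction $(k,v)$, with direction $X_v$, for each $25n\le k<39n$ and $v\in V$.
\end{itemize}
Number them $1,\ldots,s$, where $s=O(n)$ and so $s<n^2$. For each integer $0\le\alpha<n^2$, put $N_\alpha=\alpha n^2$ and define a closed path in $\Pi_n$, called a {\it track}, as follows.
\begin{itemize}
\item[(1)] Start at $0$, and add the non-zero terms $b^{-j}U$ of $c(N_\alpha)U$ one at a time, in order of increasing $j$.
\item[(2)] Move to $5U+c(N_\alpha)U$. For $t=1,\ldots,s$, take two consecutive steps equal to the direction of the $t$-th correction, and then move to $5U+c(N_\alpha+t)U$. These two equal steps form the {\it site} of that correction.
\item[(3)] Move to $-5U+c(N_\alpha+s)U$. Remove the non-zero terms of $c(N_\alpha+s)U$ one at a time, in order of decreasing $j$. Finally move from $-5U$ to $0$.
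\end{itemize}
Every track has $O(n)$ steps, all in $\Sigma_n$. Leaving aside the final return to $0$, each visited point is of exactly one of three kinds.
\begin{itemize}
\item[(A)] Its station is $0$. The steps leading to it are the same in every track that visits it.
\item[(B)] Its station is $-5U$. The steps following it are the same in every track that visits it.
\item[(C)] It has another station. It is visited by only one track, and only once.
\end{itemize}

\subsection*{Step 2: the alphabets}
Put $\rho=2^{-10n}$ and $\mathcal Y=V\cup\{Y_v:v\in V\}$. In this section, an {\it $n$-alphabet} is a family of elements $a(\sigma)$ and $a(\sigma,k,y)$ of $H$, indexed by $\sigma\in\Sigma_n$, $12n\le k<29n$ and $y\in\mathcal Y$, which lie within $2^{-30n}$ of the respective {\it targets}
\[
\exp(\rho\sigma)\qquad\text{and}\qquad\exp(2^{-k}y)\exp(\rho\sigma).
\]
We say that these letters have {\it type} $\sigma$, and we call $a(\sigma)$ {\it plain}. Every letter of type $\sigma$ equals $I+\rho\sigma+O(2^{-12n})$. Consequently, a word of length $O(n)$ whose types have sum $p$ has value
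\begin{equation}\label{eq:follow}
I+\rho p+O(n2^{-12n}).
\end{equation}
We also have
\begin{equation}\label{eq:ratio}
u(\sigma,k,y):=a(\sigma,k,y)a(\sigma)^{-1}=I+2^{-k}\bigl(y+O(2^{-n})\bigr).
\end{equation}

Let an $n$-alphabet be given, and put $n'=\lceil5n/4\rceil$. There are $O(n\log n)$ targets for $n'$, so we can assign a different track to each of them. Let $g$ be one of these targets. We construct a word whose sequence of types is the sequence of steps of the assigned track, and whose value is within $2^{-39n}$ of $g$.

Begin with plain letters everywhere, except that at the site of each fine correction $(k,v)$ the first of the two letters is $a(X_v,k-10n,Y_v)$. The steps sum to zero and $k-10n\ge15n$, so this word has value $I+O(n2^{-15n})$. Also $|g|=O(2^{-10n'})=O(2^{-12.5n})$. Hence the value is within $2^{-12n}$ of $g$.

For $k=12n,\ldots,25n-1$ in turn, replace the first letter $a(U)$ at the site of the coarse correction $k$ by a letter $a(U,k,v)$ with $v\in V$. This inserts the factor $u(U,k,v)$ into the product. By \eqref{eq:ratio} these factors form a $k$-net, so by Lemma~\ref{lem:steer} we can choose $v$ to bring the value within $2^{-k-1}$ of $g$. At the end the error is at most $2^{-25n}$.

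Next let $k=25n,\ldots,39n-1$ in turn, and suppose that the current value $w$ is within $2^{-k}$ of $g$. The two letters at the site $(k,v)$ are $ua$ and $a$, where $a=a(X_v)$ and $u=u(X_v,k-10n,Y_v)$. Since
\[
a\cdot ua=(aua^{-1}u^{-1})\cdot ua\cdot a,
\]
exchanging them changes $w$ to $\gamma_vw$, where
\[
\gamma_v=h\,aua^{-1}u^{-1}h^{-1}
\]
and $h$ is the value of the prefix preceding the site. By \eqref{eq:follow}, $|h|=O(\rho)$. Therefore \eqref{eq:comm} and \eqref{eq:ratio} give
\[
\gamma_v=I+\rho\,2^{10n-k}\bigl([X_v,Y_v]+O(2^{-n})\bigr)=I+2^{-k}\bigl(v+O(2^{-n})\bigr).
\]
Thus $(\gamma_v)_{v\in V}$ is a $k$-net. By Lemma~\ref{lem:steer}, one of these exchanges brings the value within $2^{-k-1}$ of $g$, and we perform it.

None of these operations changes the sequence of types. The final error is at most $2^{-39n}\le2^{-30n'}$. So the values of the resulting words form an $n'$-alphabet.

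\subsection*{Step 3: the prefixes}
To each point $p$ visited by one of the assigned tracks we attach an element $q(p)\in H$. If $p$ is of kind (A) or (C), let $q(p)$ be the value of the prefix that leads to $p$. In particular $q(0)=I$. If $p$ is of kind (B), let $q(p)$ be the inverse of the value of the suffix that follows $p$. Letters outside the sites are plain, so (A)--(C) show that $q(p)$ is well defined.

Let $Q$ be the set of all $q(p)$. If one of our words has value $a$, then its prefixes have values in $Q\cup aQ$. By \eqref{eq:follow}, in all three cases
\[
q(p)=I+\rho\bigl(p+O(n2^{-2n})\bigr).
\]
By \eqref{eq:ideal}, distinct points of $\Pi_n$ are at distance at least a constant times $2^{-n/2}$. It follows that
\begin{equation}\label{eq:Q}
|q(p)|=O(\rho),\qquad d(q(p),q(p'))\asymp\rho\|p-p'\|,
\end{equation}
and that $Q$ is $2^{-11n}$-separated. The first letter of any of our words is an element of $Q\setminus\{I\}$.

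\subsection*{Step 4: covering numbers}
Take $n_1$ large and put $n_{i+1}=\lceil5n_i/4\rceil$. Write $\rho_i,b_i,D_i$ for the parameters belonging to $n_i$. Choose an $n_1$-alphabet $A_0\subset S^+\cap H$. From the $n_i$-alphabet $A_{i-1}$, Steps 2 and 3 produce an $n_{i+1}$-alphabet $A_i$ and a set $Q_i$. The set $A_{i-1}\cap Q_i$ contains an element $a\ne I$ with $|a|=O(\rho_i)$. So Lemma~\ref{lem:tower} gives an injective $S$-orbit in $\Omega P$. Its closure lies in $\Omega^*P$, where
\[
\Omega^*=\Bigl\{\lim_{i\to\infty}q_i\cdots q_2q_1:\ q_j\in Q_j\text{ for all }j\Bigr\}
\]
is compact. As $P$ is finite, it is enough to prove the covering estimate for $\Omega^*$.

By \eqref{eq:Q}, a product $\tau$ of factors $q_j$ with distinct indices $j>i$ satisfies
\[
|\tau|=O(2^{-12.5n_i}),\quad\text{and so}\quad|\tau|\le2^{-11n_i}/10.
\]
Hence, if the expansions of $x,x'\in\Omega^*$ first differ at the index $i$, then $d(x,x')\asymp d(q_i,q_i')$.

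Code a point of $\Omega^*$ by listing, for $i=1,2,\ldots$, the station and then the $D_i$ digits of the point $p\in\Pi_{n_i}$ with $q_i=q(p)$. Give this station the weight $\rho_i$, and the $j$-th digit the weight $\rho_ib_i^{-j}$. The weights of stage $i$ lie in $[2^{-11n_i},2^{-10n_i}]$, so weights decrease along the code. By \eqref{eq:ideal} and \eqref{eq:Q}, the distance between two points of $\Omega^*$ is within a constant factor $C_3$ of the weight of the first symbol at which their codes differ.

The points of $\Omega^*\cap B(x,R)$ therefore share all symbols of weight greater than $2C_3R$. Points that share all symbols of weight at least $r/C_3$ are within $r$ of each other. Thus
\[
N_r(\Omega^*\cap B(x,R))\le(\#\mathcal Z)^\nu,
\]
where $\nu$ is the number of weights in $[r/C_3,2C_3R]$.

Put $\ell=\log_2(2C_3^2R/r)$. There are $O(\log\ell)$ stages with $n_i\le4\ell^2$, and each has $D_i+1=O(\log\ell)$ weights. Any two weights from the remaining stages differ by a factor greater than $2^\ell$, so at most one of them is counted by $\nu$. Hence $\nu=O((\log\ell)^2)$. This proves Theorem~\ref{thm:small}(ii).\qed

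\section{The proof of Theorem~\ref{thm:large} and the corollaries}\label{sec:large}

By a {\it graph} we now mean a finite strongly connected directed graph $\Gamma$ with at least one edge, whose edges are labelled by elements of $S$. Loops and multiple edges are allowed. The value of a path is the product of its labels. Fix a vertex $o$, and let $L$ be the closure of the set of values of non-empty closed paths at $o$. This is a closed subsemigroup of $G$, hence a subgroup.

For each vertex $v$, let $p_v$ be the value of a path from $o$ to $v$, with $p_o=I$. For an edge $e$ from $v$ to $w$ with label $s$, put
\[
\lambda(e)=p_vsp_w^{-1}.
\]
If $p'$ is the value of a non-empty path from $w$ to $o$, then $\lambda(e)=(p_vsp')(p_wp')^{-1}$, so $\lambda(e)\in L$. The value of a closed path at $o$ is the product of the $\lambda(e)$ along it. The same telescoping shows that changing $o$ replaces $L$ by a conjugate.

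An $S$-orbit {\it follows} $\Gamma$ if its increments $x_n^{-1}x_{n+1}$ are the labels along an infinite walk $v_0,v_1,\ldots$ in $\Gamma$. Taking $o=v_0$, we put
\[
y_n=x_0^{-1}x_np_{v_n}^{-1}.
\]
Then $(y_n)$ is an orbit in $L$ with increments among the $\lambda(e)$, and it is infinite if $(x_n)$ is. It lies in finitely many isometric copies of the closure $K$ of $(x_n)$. Characters are Lipschitz, so Theorem~\ref{thm:FX} yields
\begin{equation}\label{eq:character}
\lbdim K\ge\frac1{1+\#\{\text{edges of }\Gamma\}}
\end{equation}
whenever some continuous homomorphism $L\to\T$ takes infinitely many values on $(y_n)$.

\begin{proof}[Proof of Theorem~\ref{thm:large}(i)]
We show that for each graph $\Gamma$ there is $c(\Gamma)>0$ such that every infinite orbit following $\Gamma$ has lower box-counting dimension at least $c(\Gamma)$. The graph with one vertex and a loop for each $s\in S$ then gives the theorem. We use induction on the triple
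\[
\bigl(\dim L,\ [L:L^0],\ \#\{\text{edges of }\Gamma\}\bigr)
\]
in the lexicographic order. Passing to a proper closed subgroup of $L$ lowers the pair formed by the first two entries. Let $(x_n)$ be an infinite orbit following $\Gamma$.

{\it Case 1: some edge is used only finitely often.} The edges used infinitely often form a proper strongly connected subgraph, which a tail of the orbit follows. Its group is conjugate to a subgroup of $L$. There are finitely many subgraphs, so the induction hypothesis gives a bound depending only on $\Gamma$. In the remaining cases we assume that every edge is used infinitely often.

{\it Case 2: $L$ is disconnected.} Form the finite covering of $\Gamma$ with vertices $(v,z)$, $z\in L/L^0$, in which an edge $e$ from $v$ to $w$ lifts to edges from $(v,z)$ to $(w,z\lambda(e))$ with the same label. Lift the walk. The edges that the lift uses infinitely often form a graph with a vertex above $o$, and closed paths at that vertex have values in $L^0$. Again there are finitely many such graphs, and the induction hypothesis applies.

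{\it Case 3: $L$ is connected.} The commutator subgroup $H=[L,L]$ is closed and connected, it is semisimple or trivial, and $L/H$ is a torus. Let $\pi:L\to L/H$ be the quotient map. If $\pi(y_n)$ takes infinitely many values, then so does one of its coordinates, and \eqref{eq:character} applies. It remains to rule out the other possibility.

Suppose that $\pi(y_n)$ takes finitely many values. Then $H\ne\{I\}$, since $(y_n)$ is infinite. The walk visits $o$ infinitely often with the same value of $\pi(y_n)$. Hence there is a closed path $\omega$ at $o$ which uses every edge and has value in $H$. Let $H'$ be the closure of the set of those values of non-empty closed paths at $o$ which lie in $H$. It is a closed subgroup of $H$, and we claim that $H'=H$.

Let $\xi,\eta$ be closed paths at $o$ with values $a,b$. From the multiset of edges of $\omega^k$, remove the edges of $\xi$ and of $\eta$. For large $k$, what remains contains every edge of $\Gamma$, and each vertex has equal in-degree and out-degree in it. By Euler's theorem, it is the multiset of edges of a closed path at $o$, with value $g$, say. Since $L/H$ is abelian, the image under $\pi$ of the value of a closed path at $o$ depends only on its multiset of edges. So $abg$ and $bag$ both lie in $H$, and hence in $H'$. Therefore
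\[
aba^{-1}b^{-1}=(abg)(bag)^{-1}\in H'.
\]
By density, $H'$ contains every commutator of $L$, which proves the claim. Thus $S^+\cap H$ is dense in $H$, and $S$ has a semisimple part. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}(ii)]
Let $\Gamma$ be the Cayley graph, with respect to $S$, of the subgroup of $G/G^0$ generated by the image of $S$. It has at most $\#S\cdot[G:G^0]$ edges, every $S$-orbit follows it, and $L\subset G^0$. Since $G^0$ is a torus and $(y_n)$ is infinite, some coordinate of $y_n$ takes infinitely many values. Now apply \eqref{eq:character}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}(iii)]
Let $X$ be the set of points of the orbit, and let $X_n$ consist of those which can be reached from $x_0$ by at most $n$ steps $x\to xs$ within $X$. If $X_{n+1}=X_n$, then $X=X_n$ is finite. Hence $\#X_n\ge n+1$ for all $n$.

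The entries of the matrices in $S$ lie in a number field and have a common denominator $q$. Take a non-zero entry of the difference of the values of two words of length at most $n$, and multiply it by $q^n$. The result is a non-zero algebraic integer whose conjugates have modulus at most $e^{O(n)}$. Its norm has modulus at least $1$, so $X_n$ is $e^{-Cn}$-separated for some $C$ depending only on $S$. The assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:answer}]
If $G^0$ is abelian, apply Theorem~\ref{thm:large}(ii). Otherwise $H=[G^0,G^0]$ is non-trivial, connected and semisimple. The elements $\exp X$ and $\exp(\sqrt2X)$, with $X$ running through a basis of its Lie algebra, generate a dense subgroup of $H$, and Theorem~\ref{thm:small} applies to them. The second statement follows from Theorems~\ref{thm:small} and~\ref{thm:large}(i), because the only non-trivial closed connected semisimple subgroup of $\mathrm{SO}(3)$ is $\mathrm{SO}(3)$ itself.
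\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:directions}]
Let $O_i$ be the orthogonal parts of the similitudes. By Theorem~\ref{thm:small}(i), there is a sequence $i_1i_2\cdots$ such that $K=\{O_{i_1}\cdots O_{i_n}:n\ge0\}$ has box-counting dimension zero. Let $x\in E$ be the point with this coding, and let $\delta>0$ be the least distance between two first-level pieces of $E$.

Suppose that the coding of $y\in E\setminus\{x\}$ agrees with that of $x$ in exactly the first $n$ places. Then $y-x$ is a positive multiple of $O_{i_1}\cdots O_{i_n}(y'-x')$ for some $x',y'\in E$ with $|x'-y'|\ge\delta$. So the set of directions lies in a Lipschitz image of
\[
K\times\{(x',y')\in E\times E:\ |x'-y'|\ge\delta\}.
\]
The upper box-counting dimension of this set is at most $2\ubdim E=2\hdim E$.
\end{proof}

\section{Final questions}\label{sec:questions}

The exact size of the smallest orbits remains unknown.

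\begin{itemize}
\item[(Q1)] What is the best exponent $C$ in Theorem~\ref{thm:small}(i) for algebraic generators? Can a single orbit satisfy $N_r(K\cap B(x,R))\le C(\log(R/r))^C$ for all $R\ge10r$?
\item[(Q2)] Theorem~\ref{thm:large}(iii) uses algebraicity. For suitable transcendental generators of a dense subgroup of $\mathrm{SO}(3)$, can the covering numbers of an infinite orbit tend to infinity arbitrarily slowly?
\item[(Q3)] Can the constant in Theorem~\ref{thm:large}(i) be chosen to depend only on $G$ and $\#S$?
\end{itemize}

\end{document}
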